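\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\def\<{\langle}
\def\>{\rangle}
\def\LL{{\mathcal L}}
\def\TT{{\mathcal T}}
\def\bbD{\mathbb{D}}
\def\bbT{\mathbb{T}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\title[Complex symmetries: a short proof]{Complex symmetries characterize
truncated Toeplitz operators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bercovici and Timotin proved that truncated Toeplitz operators can be
recognized by the complex symmetry of their compressions. We derive their
theorem, with its refinements, from one elementary inequality.
\end{abstract}

\maketitle

\section{Introduction}

An inner function $u$ determines a model space $K_u=H^2\ominus uH^2$, and the
bounded compressions of multiplication operators to $K_u$ form the class
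$\TT_u$ of truncated Toeplitz operators. The foundations of their theory are
in Sarason's paper~\cite{Sa}; see also the book~\cite{GMR}.

These operators are complex symmetric~\cite{GPu,Sa}, and so are their
compressions to the spaces $K_v$, where $v$ divides $u$. Kli\'s-Garlicka,
\L anucha, and Ptak~\cite{KLP} conjectured that no other operator has all of
these symmetries, and verified this for several classes of Blaschke products.
Bercovici and Timotin~\cite{BT} settled the general case. They also showed
that two symmetries are enough when $u$ has a zero, and that a sequence of
symmetries is enough when $u$ is singular. We are not aware of another proof
of these results, and in this note we give a simpler one.

Two ideas are taken from~\cite{BT}. The first is to compose two conjugations
in order to verify Sarason's shift invariance criterion. The second is to
differentiate, in the singular case, along divisors of $u$ that concentrate at
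a point of the circle. The new ingredient is Lemma~\ref{le:inequality}, an
inequality valid for \emph{all} pairs of vectors in $K_u$. It removes the need
for the conformal change of variable and for the density lemma used
in~\cite{BT}. In addition, bisection of the circle takes the place of the
differentiation theorem for singular measures, and dominated convergence takes
the place of the weak convergence arguments.

\section{Notation and preliminaries}

We write $\bbD$ for the open unit disc, $\bbT$ for its boundary, and $\chi$
for the function $\chi(z)=z$. Norms and scalar products of functions are those
of $L^2=L^2(\bbT)$, which contains the Hardy space $H^2$. Throughout, $u$ is a
nonconstant inner function (otherwise $K_u=\{0\}$), and $P_u$ is the orthogonal
projection of $L^2$ onto $K_u$. The following facts are standard~\cite{GMR}.
The space $K_u$ is invariant under the backward shift
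$S^*f=\overline\chi(f-f(0))$, the bounded functions are dense in it, and
$C_uf=u\overline{\chi f}$ defines a conjugation (a conjugate linear isometric
involution) on it. If $v$ is an inner divisor of $u$, then $K_v\subset K_u$.

Let $\LL(K_u)$ be the algebra of bounded operators on $K_u$. For
$A\in\LL(K_u)$ we set $Q_A(f)=\<Af,f\>$, and we note that
\begin{equation}\label{eq:lipschitz}
|Q_A(f)-Q_A(g)|\le\|A\|\,(\|f\|+\|g\|)\,\|f-g\|,\quad f,g\in K_u.
\end{equation}
Given an inner divisor $v$ of $u$, we say that $A$ is \emph{symmetric on}
$K_v$ if the compression $B=P_vA|K_v$ is $C_v$-symmetric, that is,
$B=C_vB^*C_v$. An operator is determined by its quadratic form, so this means
precisely that
\[
Q_A(C_vf)=Q_A(f),\quad f\in K_v.
\]

By definition, $A\in\LL(K_u)$ belongs to $\TT_u$ if there is $\varphi\in L^2$
such that $Af=P_u(\varphi f)$ for all bounded $f\in K_u$. We set
$K_u^0=\{f\in K_u:\chi f\in K_u\}$. The next lemma is one half of Sarason's
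criterion \cite[Theorem~8.1]{Sa}, which is also the starting point
of~\cite{BT}. We recall the argument only for completeness.

\begin{lemma}\label{le:Sarason}
If $A\in\LL(K_u)$ and $Q_A(\chi f)=Q_A(f)$ for all $f\in K_u^0$, then
$A\in\TT_u$.
\end{lemma}

\begin{proof}
By the hypothesis and polarization, the bounded form
$\<Af,g\>-\<AS^*f,S^*g\>$ on $K_u$ vanishes whenever $f(0)=g(0)=0$. It is
therefore equal to $f(0)\<\varphi,g\>+\overline{g(0)}\<f,\psi\>$ for some
$\varphi,\psi\in K_u$. Evaluate it at $S^{*n}f,S^{*n}g$ and sum over $n\ge0$.
Since $S^{*n}\to0$ strongly, we obtain for bounded $f,g\in K_u$
\[
\<Af,g\>=\sum_{n\ge0}\Big(\widehat f(n)\<\chi^n\varphi,g\>
+\overline{\widehat g(n)}\<f,\chi^n\psi\>\Big)
=\<(\varphi+\overline\psi)f,g\>,
\]
the last step being Parseval's identity. Thus $A\in\TT_u$.
\end{proof}

\section{Complex symmetries and inner divisors}

The conjecture of~\cite{KLP}, as established in~\cite{BT}, reads as follows.

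\begin{theorem}\label{th:main}
An operator $A\in\LL(K_u)$ is in $\TT_u$ if and only if it is symmetric on
$K_v$ for every inner divisor $v$ of $u$.
\end{theorem}

Necessity is immediate. If $A\in\TT_u$ has symbol $\varphi$ and $f\in K_v$ is
bounded, then $Q_A(f)=\<\varphi f,f\>$ depends only on $|f|$, and
$|C_vf|=|f|$ almost everywhere on $\bbT$. Hence $Q_A(C_vf)=Q_A(f)$, and this
extends to all $f\in K_v$ by density. Sufficiency is contained in
Theorems~\ref{th:zero} and~\ref{th:singular} below, both of which rest on the
following inequality.

\begin{lemma}\label{le:inequality}
Let $w$ be an inner divisor of $u$, and let $A\in\LL(K_u)$ be symmetric on
$K_u$ and on $K_{u/w}$. Then
\[
|Q_A(p)-Q_A(q)|\le\|A\|\,(3\|p\|+\|q\|)\,\|wp-q\|,\quad p,q\in K_u.
\]
\end{lemma}

\begin{proof}
Set $v=u/w$ and write $p=p_0+vk$ with $p_0\in K_v$ and $k\in H^2$. We have
\[
C_uC_vp_0=u\overline\chi\cdot\overline v\chi p_0=wp_0,
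\]
so $wp_0\in K_u$, and the two symmetries give $Q_A(wp_0)=Q_A(p_0)$. In the sum
\[
wp-q=(wp_0-q)+uk
\]
the first term lies in $K_u$ and the second in $uH^2$. They are orthogonal,
so neither $\|wp_0-q\|$ nor $\|uk\|=\|p-p_0\|$ exceeds $\|wp-q\|$. Now
apply~\eqref{eq:lipschitz} to the pairs $p,p_0$ and $wp_0,q$, and use
$\|wp_0\|=\|p_0\|\le\|p\|$.
\end{proof}

When $u$ has a zero, we can arrange that $wp=q$ exactly.

\begin{theorem}\label{th:zero}
Let $a\in\bbD$ be a zero of $u$, and set $b_a=(\chi-a)/(1-\overline a\chi)$.
If $A\in\LL(K_u)$ is symmetric on $K_u$ and on $K_{u/b_a}$, then $A\in\TT_u$.
\end{theorem}

\begin{proof}
For $f\in K_u^0$, the functions $p=(1-\overline a\chi)f$ and $q=(\chi-a)f$
lie in $K_u$, and $b_ap=q$. By Lemma~\ref{le:inequality},
\[
0=Q_A(q)-Q_A(p)=(1-|a|^2)\big(Q_A(\chi f)-Q_A(f)\big),
\]
since the mixed terms in $Q_A(p)$ and $Q_A(q)$ are the same. Thus
Lemma~\ref{le:Sarason} applies.
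\end{proof}

\section{Singular inner functions}

If $u$ has no zeros, then it is a unimodular constant times
\[
e_\nu(z)=\exp\left(\int_\bbT\frac{z+\zeta}{z-\zeta}\,d\nu(\zeta)\right),
\quad z\in\bbD,
\]
for some finite, positive, singular measure $\nu\ne0$. The function $e_\mu$ is
an inner divisor of $u$ whenever $0\le\mu\le\nu$.

\begin{lemma}\label{le:divisors}
There are a point $\eta\in\bbT$, positive numbers $t_n\to0$, and positive
measures $\mu_n\le\nu$ such that the functions
\[
\varphi_n=(\chi-\eta)\,\frac{e_{\mu_n}-1}{t_n},\quad n\ge1,
\]
are uniformly bounded and converge to $\chi+\eta$ almost everywhere on $\bbT$.
\end{lemma}

\begin{proof}
Set $t_n=2^{-n}\nu(\bbT)$. Bisect the circle repeatedly, each time keeping a
closed half of largest $\nu$-measure. This produces nested closed arcs $I_n$
of length $|I_n|=2\pi2^{-n}$ with $\nu(I_n)\ge t_n$. Let $\eta$ be their
common point, and let $\mu_n$ be the multiple of $\nu|I_n$ whose mass is
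$t_n$. Then $\mu_n\le\nu$. For $z\in\bbT\setminus I_n$ we have
\[
e_{\mu_n}(z)=e^{t_nh_n(z)},\qquad
h_n(z)=\frac1{t_n}\int_{I_n}\frac{z+\zeta}{z-\zeta}\,d\mu_n(\zeta).
\]
If $z\ne\eta$, the averages $h_n(z)$ tend to $(z+\eta)/(z-\eta)$, and hence
$\varphi_n(z)\to z+\eta$.

For the bound, let $d$ be the distance from $z\in\bbT$ to $I_n$. If $d>0$,
then $h_n(z)$ is purely imaginary, so
$|e_{\mu_n}(z)-1|\le t_n|h_n(z)|\le2t_n/d$. Also $|e_{\mu_n}-1|\le2$.
Therefore, almost everywhere on $\bbT$,
\[
|\varphi_n(z)|\le\frac{(d+|I_n|)\,|e_{\mu_n}(z)-1|}{t_n}
\le2+\frac{2|I_n|}{t_n}=2+\frac{4\pi}{\nu(\bbT)}.\qedhere
\]
\end{proof}

The next result completes the proof of Theorem~\ref{th:main}. The sequence of
symmetries that it requires depends only on $u$.

\begin{theorem}\label{th:singular}
Let $u$ be a unimodular multiple of $e_\nu$, and let $\mu_n$ be the measures
of Lemma~\ref{le:divisors}. If $A\in\LL(K_u)$ is symmetric on $K_u$ and on
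each $K_{u/e_{\mu_n}}$, then $A\in\TT_u$.
\end{theorem}

\begin{proof}
For $f\in K_u^0$, the functions $p=(\chi-\eta)f$ and $q=(\chi+\eta)f$ lie in
$K_u$. By Lemma~\ref{le:divisors} and dominated convergence,
\[
\|e_{\mu_n}p-(p+t_nq)\|=t_n\|(\varphi_n-\chi-\eta)f\|=o(t_n).
\]
Lemma~\ref{le:inequality}, applied to $p$ and $p+t_nq$, gives
$Q_A(p+t_nq)-Q_A(p)=o(t_n)$. Dividing by $t_n$ and letting $n\to\infty$, we
find that
\[
0=\<Ap,q\>+\<Aq,p\>=2\big(Q_A(\chi f)-Q_A(f)\big),
\]
since the mixed terms cancel and $|\eta|=1$. Thus Lemma~\ref{le:Sarason}
applies.
\end{proof}

Bisection is only one way to choose the measures. The proof works for any
nonzero positive measures $\mu_n\le\nu$, carried by closed arcs $I_n$ that
contain a fixed point $\eta$, as long as $t_n=\mu_n(\bbT)\to0$ and
$|I_n|=O(t_n)$. In particular, it covers the sequence of symmetries used
in~\cite[Section~4]{BT}.

\end{document}
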